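\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Bier}{Bier}

\begin{document}

\title[Serre's Conditions for Second Powers]{Serre's Conditions for Second Powers of Square-free Monomial Ideals}
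\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Noetherian ring $A$ satisfies Serre's condition $(S_r)$ if $\depth A_P \ge \min\{r, \dim A_P\}$ for every prime $P$. We determine all implications among the conditions $(S_r)$, $r \ge 2$, for the rings $R/I^2$, where $I$ is a square-free monomial ideal in a polynomial ring $R$. Over every field, $(S_2)$ implies $(S_3)$, and there is no other nontrivial implication. In particular, for each $d \ge 4$ there is a Gorenstein square-free monomial ideal $I$ such that $R/I^2$ has dimension $d$ and satisfies $(S_{d-1})$, but is not Cohen--Macaulay. Thus no fixed Serre condition forces the square to be Cohen--Macaulay, in contrast to all higher powers.
\end{abstract}

\maketitle

\section{Introduction}

Square-free monomial ideals can be studied through simplicial complexes or through hypergraphs, and we will need both points of view. Let $k$ be a field and let $R = k[x_1, \dots, x_n]$. A simplicial complex $\Delta$ on the ground set $V = \{1, \dots, n\}$ determines the {\it Stanley--Reisner ideal}
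$$I_\Delta = \Big( x^N = \prod_{i \in N} x_i ~\Big|~ N \subseteq V, \ N \notin \Delta \Big),$$
and every proper square-free monomial ideal arises in this way. The minimal nonfaces of $\Delta$ are the edges of a simple hypergraph, and $I_\Delta$ is its edge ideal.

Serre's conditions $(S_r)$ interpolate between the absence of embedded primes, which is $(S_1)$, and the Cohen--Macaulay property. For high powers of a square-free monomial ideal $I$ this scale collapses. Terai and Trung \cite{TT} proved that if $R/I^t$ satisfies $(S_2)$ for some $t \ge 3$, then it is Cohen--Macaulay.

The second power is harder. Minh and Trung \cite{MT} described when the symbolic square $I^{(2)}$ is Cohen--Macaulay. Rinaldo, Terai and Yoshida \cite{RTY} gave combinatorial criteria for $R/I^{(2)}$ to satisfy $(S_2)$ and for the equality $I^2 = I^{(2)}$, and they asked whether $(S_2)$ already makes $R/I^2$ Cohen--Macaulay. Hoang, Rinaldo and Terai \cite{HRT} showed that it does for edge ideals of graphs (see also \cite{HT}), but they found a Gorenstein counterexample in general. This leaves the problem of how much of the Terai--Trung theorem survives for $t = 2$. Does $(S_2)$ imply any higher Serre condition? Does $(S_r)$ for some fixed $r$, or at least $(S_{d-1})$ in large dimension $d$, force $R/I^2$ to be Cohen--Macaulay?

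We answer both questions. In Theorem \ref{thm.S3} we prove that if $R/I^2$ satisfies $(S_2)$, then it satisfies $(S_3)$. There is no restriction on the field, the dimension or the degrees of the generators. In Theorem \ref{thm.examples} we construct, for every $d \ge 4$, a Gorenstein square-free monomial ideal $I$ in $2d+2$ variables such that $R/I^2$ is a Buchsbaum ring of dimension $d$ and depth $d-1$. Corollary \ref{cor.classification} combines the two results: for $2 \le r < d$, some $R/I^2$ of dimension $d$ satisfies $(S_r)$ but not $(S_{r+1})$ if and only if $r \ge 3$. We do not settle the related question of whether $(S_2)$ for $R/I^2$ forces $R/I$ to be Gorenstein; Remark \ref{rmk.gorenstein} records what our arguments give in that direction.

The two theorems need different methods. In Section \ref{sec.S3} we play the absence of embedded primes, which produces pairs of disjoint nonfaces, against the connectivity supplied by $(S_2)$. The main step is Proposition \ref{prop.dominated}, which shows that the boundary of every minimal nonface with at least two elements is the link of a face. In Section \ref{sec.bier} we work with Bier spheres. We express the local cohomology of their symbolic squares through certain posets attached to a hypergraph, and then choose hypergraphs for which these posets can be written down.

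\section{Preliminaries} \label{sec.prelim}

This section fixes notation and translates Serre's conditions into combinatorics. For a set $F$, we write $F + a$ and $F - a$ for $F \cup \{a\}$ and $F \setminus \{a\}$, and $\partial F$ for the complex of proper subsets of $F$.

A {\it vertex} of a complex $\Delta$ is an element $v$ of the ground set with $\{v\} \in \Delta$; the ground set may contain other elements as well. Two vertices are {\it adjacent}, or {\it neighbors}, if they form an edge of $\Delta$. The {\it rank} of $\Delta$ is the largest size of a face, so $\rank \Delta = \dim R/I_\Delta$. In a pure complex of rank $d$, a {\it ridge} is a face of size $d-1$. The {\it star} and the {\it link} of a set $G$ are
$$\st_\Delta G = \{F \mid F \cup G \in \Delta\}, \qquad \lk_\Delta G = \{F \subseteq V \setminus G \mid F \cup G \in \Delta\}.$$
Both are void if $G \notin \Delta$. By {\it a link of} $\Delta$ we mean the link of a face, so $\Delta$ is one of its own links. The ideal of $\lk_\Delta G$ is obtained from $I_\Delta$ by setting $x_i = 1$ for $i \in G$. Recall that if all links of rank at least $2$ are connected, then every link is pure and {\it strongly connected}: any two of its facets are joined by a sequence of facets in which consecutive terms share a ridge.

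All homology has coefficients in $k$ and is computed from augmented chain complexes, also for pairs. Thus $\rH_{-1}(\{\emptyset\}) = k$, while the void complex has no homology.

For $I = I_\Delta$, the symbolic square is $I^{(2)} = \bigcap_F (x_i \mid i \notin F)^2$, where $F$ runs over the facets of $\Delta$. The ring $R/I^2$ has no embedded primes exactly when $I^2 = I^{(2)}$. We will use the following variant of the criterion in \cite{RTY}.

\begin{lemma} \label{lem.disjoint}
Let $I = I_\Delta$. Then $I^2 = I^{(2)}$ if and only if the following holds for every link $\Gamma$ of $\Delta$ and every nonface $W$ of $\Gamma$: either $W$ contains two disjoint nonfaces of $\Gamma$, or all nonfaces of $\Gamma$ contained in $W$ have a common element.
\end{lemma}

\begin{proof}
Given a monomial $f$, let $G$ and $W$ index the variables that have exponent at least $2$ and exactly $1$ in $f$, respectively. If $G \notin \Delta$, then $f \in I^2$. Otherwise, let $\Gamma = \lk_\Delta G$. Then $f \in I^2$ if and only if $W$ contains two disjoint nonfaces of $\Gamma$. On the other hand, $f \notin I^{(2)}$ if and only if some facet of $\Gamma$ misses at most one element of $W$. This means that $W \in \Gamma$, or that the nonfaces in $W$ have a common element.
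\end{proof}

The condition of the lemma holds automatically if some $w \in W$ is not a vertex of $\Gamma$, because $\{w\}$ is then a nonface.

\begin{definition}
A {\it shell} of a complex $\Gamma$ is a set $N$ with $|N| \ge 2$ and $\partial N \subseteq \Gamma$. Thus a shell is either a face or a minimal nonface. For a shell $N$ we set
\begin{align*}
\Gamma_N &= \bigcup_{a \in N} \st_\Gamma (N - a), \\
K_N(\Gamma) &= \{F \mid F \cap N = \emptyset \text{ and } F \cup (N-a) \in \Gamma \text{ for all } a \in N\}.
\end{align*}
We write $K_N$ when $\Gamma$ is understood. Note that $\lk_\Gamma N \subseteq K_N$.
\end{definition}

The complexes $\Gamma_N$ were introduced in \cite{MT}. They arise from Takayama's formula \cite{Ta}, which for symbolic squares takes the following form (see \cite[Section 1]{MT}). Let $\m = (x_1, \dots, x_n)$, let $\alpha \in \ZZ^n$, and put $G = \{j \mid \alpha_j < 0\}$. Then
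\begin{equation} \label{eq.takayama}
\dim_k H^i_\m(R/I^{(2)})_\alpha = \dim_k \rH_{i - |G| - 1}(\Delta_\alpha),
\end{equation}
where $\Delta_\alpha$ is generated by the sets $F \setminus G$ such that $F$ is a facet of $\Delta$, $G \subseteq F$ and $\sum_{j \notin F} \alpha_j \le 1$.

\begin{lemma} \label{lem.degrees}
Suppose that $\Delta_\alpha$ has nonzero homology. Then $G \in \Delta$ and all $\alpha_j \le 1$. Moreover, with $\Gamma = \lk_\Delta G$ and $N = \{j \mid \alpha_j = 1\}$, either $|N| \le 1$ and $\Delta_\alpha = \Gamma$, or $N$ is a shell of $\Gamma$ and $\Delta_\alpha = \Gamma_N$. For every shell $N$ of a complex $\Gamma$,
\begin{equation} \label{eq.shift}
\rH_j(\Gamma_N) \cong H_{j - |N| + 1}(K_N, \lk_\Gamma N).
\end{equation}
\end{lemma}

\begin{proof}
If $G \notin \Delta$, then $\Delta_\alpha$ is void. If $\alpha_j \ge 2$, then $\Delta_\alpha$ is void or a cone with apex $j$. In the remaining case, $\Delta_\alpha$ is generated by the facets of $\Gamma$ that miss at most one element of $N$. These are all the facets if $|N| \le 1$. If $N - a \notin \Gamma$ for some $a \in N$, then they all contain $a$, and $\Delta_\alpha$ is again void or a cone. This proves the first assertions.

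Now let $N$ be a shell. For $\emptyset \ne Z \subsetneq N$, the intersection of the stars $\st_\Gamma(N-a)$ with $a \in Z$ is a cone, and any element of $N \setminus Z$ is an apex. The intersection of all $|N|$ stars is $K_N \cup \st_\Gamma N$. Repeated use of the Mayer--Vietoris sequence gives
$$\rH_j(\Gamma_N) \cong \rH_{j-|N|+1}(K_N \cup \st_\Gamma N).$$
Since $\st_\Gamma N$ is void or a cone, and it meets $K_N$ in $\lk_\Gamma N$, we obtain (\ref{eq.shift}).
\end{proof}

\begin{lemma} \label{lem.serre}
Let $I = I_\Delta$ and $r \ge 2$. Then $R/I^{(2)}$ satisfies $(S_r)$ if and only if, for every link $\Gamma$ of $\Delta$ and every $j \le \min\{r, \rank \Gamma\} - 2$, we have $\rH_j(\Gamma) = 0$ and $\rH_j(\Gamma_N) = 0$ for all shells $N$ of $\Gamma$.
\end{lemma}

\begin{proof}
For a $\ZZ^n$-graded quotient of $R$, Serre's conditions can be tested at the monomial primes. Hence $(S_r)$ says that, for each link $\Gamma$, the quotient by $I_\Gamma^{(2)}$ has no local cohomology in cohomological degrees below $\min\{r, \rank \Gamma\}$. Applying (\ref{eq.takayama}) to $\Gamma$, with $\alpha = 0$ or with $\alpha$ the characteristic vector of a shell, shows that the stated vanishing is necessary.

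Conversely, that vanishing makes all links of rank at least $2$ connected, so all links are pure. If $G \in \Gamma$ and $i < \min\{r, \rank \Gamma\}$, it follows that $i - |G| - 1 \le \min\{r, \rank \lk_\Gamma G\} - 2$. Now (\ref{eq.takayama}) and Lemma \ref{lem.degrees} give $(S_r)$.
\end{proof}

\section{Minimal Nonfaces and the Condition $(S_3)$} \label{sec.S3}

In this section we show that $(S_2)$ implies $(S_3)$ for $R/I^2$. Call $\Delta$ {\it admissible} if $R/I_\Delta^2$ satisfies $(S_2)$. By Lemmas \ref{lem.disjoint} and \ref{lem.serre} and by (\ref{eq.shift}), this means that every link $\Gamma$ of $\Delta$ has the following two properties (cf. \cite{RTY}).
\begin{enumerate}
\item[(T)] If a set contains nonfaces of $\Gamma$ with no common element, then it contains two disjoint nonfaces of $\Gamma$.
\item[(D)] If $\rank \Gamma \ge 2$, then any two nonadjacent vertices of $\Gamma$ have a common neighbor.
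\end{enumerate}
In particular, links of admissible complexes are admissible, pure and strongly connected. For a vertex $v$, let $\sigma_v$ be the set of vertices other than $v$ that are not adjacent to $v$. We begin with some elementary facts.

\begin{lemma} \label{lem.basic}
Let $\Delta$ be admissible.
\begin{enumerate}
\item For every vertex $v$, the set $\sigma_v$ is a face.
\item Every ridge lies in at most two facets.
\item If $F$ is a facet, $a \in F$, and $F - a$ lies in no other facet, then $\Delta$ is a cone with apex $a$.
\item If $N$ is a shell and $\rank \Delta = |N| - 1$, then $\Delta = \partial N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\sigma_v$ contains a minimal nonface $M$. Then $|M| \ge 2$, and the minimal nonfaces in $M + v$ are $M$ and the pairs $\{v,w\}$ with $w \in M$. They intersect pairwise and have no common element, which contradicts (T).

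(2) The link of a ridge has no edges, so by (1) it has at most two vertices.

(3) Let $F' = F - b + y$ be another facet sharing a ridge with $F$; then $b \ne a$. In the graph $\lk_\Delta(F - a - b)$, the only neighbor of $b$ is $a$, and by (2) the only neighbors of $a$ are $b$ and $y$. By (D), this graph is the path $b, a, y$. Hence $F' - a$ lies in no facet other than $F'$. By strong connectivity, every facet contains $a$.

(4) By (2), any facet sharing a ridge with a facet of $\partial N$ belongs to $\partial N$. Now use strong connectivity.
\end{proof}

The next result extends (D) from nonedges to minimal nonfaces of any size.

\begin{proposition} \label{prop.dominated}
Let $\Delta$ be admissible of rank $d$, and let $N$ be a minimal nonface with $|N| \ge 2$. Then every facet $U$ of $K_N$ has $d - |N| + 1$ elements and satisfies $\lk_\Delta U = \partial N$.
\end{proposition}

\begin{proof}
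The set $N$ is a minimal nonface of $\lk_\Delta U$, and $K_N(\lk_\Delta U) = \{\emptyset\}$. We must show that this link has rank $|N|-1$; it then equals $\partial N$ by Lemma \ref{lem.basic}(4). Replacing $\Delta$ by the link, it suffices to derive a contradiction from the assumptions $K_N = \{\emptyset\}$ and $d \ge |N|$. We use induction on $|N|$. The case $|N| = 2$ is (D), so let $|N| \ge 3$.

For each $a \in N$, the set $N - a$ is a minimal nonface of $\lk_\Delta \{a\}$. Choose a facet $U_a$ of $K_{N-a}(\lk_\Delta \{a\})$ and put $W_a = U_a + a$. By induction, $|U_a| = d - |N| + 1 \ge 1$ and $\lk_\Delta W_a = \partial (N-a)$. In particular,
\begin{equation} \label{eq.facets}
U_a \cup (N - b) \text{ is a facet of } \Delta \text{ for all } b \in N - a.
\end{equation}
Since no element of $U_a$ is a vertex of $K_N$, it follows that
\begin{equation} \label{eq.nonfaces}
(N - a) + w \notin \Delta \text{ for all } w \in W_a.
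\end{equation}

Fix distinct $a, b, c \in N$. As $a$ lies in a minimal nonface, $\Delta$ is not a cone with apex $a$. By (\ref{eq.facets}) and Lemma \ref{lem.basic}(3), there is a facet $U_a \cup (N - a - b) + y$ with $y \ne a$. Also $y \ne b$ by (\ref{eq.nonfaces}), so $y \notin W_a \cup N$. Since $\lk_\Delta W_a = \partial(N-a)$, the set $W_a + y$ contains a minimal nonface $M$. Both $W_a$ and $U_a + y$ are faces, so $M$ contains $a$ and $y$.

We claim that $M \ne \{a,y\}$. Consider $\Gamma = \lk_\Delta(N - a - b)$, which has $a$ and $y$ among its vertices. By (\ref{eq.facets}) and (\ref{eq.nonfaces}), applied to $b$, the set $W_b$ is a facet of $\Gamma$ and none of its elements is adjacent to $a$ in $\Gamma$. If $\{a,y\} \notin \Delta$, then Lemma \ref{lem.basic}(1) for $\Gamma$ gives $y \in W_b$, and hence $y \in U_b$. But then the face $U_b \cup (N - c)$ contains $a$ and $y$. This proves the claim.

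Thus $M$ contains some $u \in U_a$. The nonfaces $N$, $(N-a)+u$ and $M$ have no common element. By (T), the set $M \cup N$ contains two disjoint nonfaces. One of them avoids $y$, so it lies in $W_a \cup N$. By (\ref{eq.facets}) it contains $N - a$, and since $N-a$ is a face, it also contains some $w \in M$. The other nonface then lies in $M - w$, which contradicts the minimality of $M$.
\end{proof}

For nonadjacent vertices $u$ and $v$, we abbreviate $K_{\{u,v\}}$ to $K_{uv}$. This complex is the intersection of the stars of $u$ and $v$, and its vertices are their common neighbors.

\begin{lemma} \label{lem.connected}
Let $\Delta$ be admissible of rank $d \ge 3$, and let $u$ and $v$ be nonadjacent vertices. Then $K_{uv}$ is connected.
\end{lemma}

\begin{proof}
By Proposition \ref{prop.dominated}, every facet of $K = K_{uv}$ has $d - 1 \ge 2$ vertices. Suppose that $K$ is disconnected, and call $\{s,t\}$ a {\it split pair} if $s$ and $t$ are vertices in different components of $K$. A split pair is a {\it $v$-pair} if $\{v,s,t\}$ is a minimal nonface, and $u$-pairs are defined in the same way. A split pair that is an edge of $\Delta$ must be a $u$-pair or a $v$-pair, since it is not an edge of $K$.

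\smallskip
{\it Claim 1. If $\{s,t\}$ is a $v$-pair, then $\lk_\Delta(\sigma_u - v) = \partial\{v,s,t\}$.} In particular, $s$ and $t$ are the only vertices of $\lk_\Delta \sigma_u$, and there is at most one $v$-pair.

Let $U$ be a facet of $K_{\{v,s,t\}}$ and let $x \in U$. Then $x \ne u$, since $x$ is adjacent to $v$. Suppose that $x$ is adjacent to $u$. The sets $\{v,x,s\}$ and $\{v,x,t\}$ are faces, but $\{x,s\}$ and $\{x,t\}$ cannot both lie in $K$. So we may assume that $\{u,x,s\} \notin \Delta$. The nonfaces $\{u,v\}$, $\{v,s,t\}$ and $\{u,x,s\}$ have no common element. However, $\{u,v\}$ is the only nonface of size at most $2$ in the five-element set $\{u,v,s,t,x\}$, and its complement $\{s,t,x\}$ is a face. This contradicts (T). Therefore $U \subseteq \sigma_u$. Now $\sigma_u$ is a face that contains $v$ but neither $s$ nor $t$, and $\lk_\Delta U = \partial\{v,s,t\}$. Hence $\sigma_u = U + v$, which proves the claim.

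\smallskip
{\it Claim 2. If a split pair $\{s,t\}$ meets no $v$-pair, then $s$ and $t$ are precisely the vertices of $\lk_\Delta \sigma_v$.}

If $\{s,t\} \in \Delta$, then it is a $u$-pair, and we apply Claim 1 with $u$ and $v$ interchanged. Otherwise, $\{s,t\}$ is a minimal nonface of $\lk_\Delta\{u\}$. Proposition \ref{prop.dominated} gives a face $\rho$ of that link with $\lk_\Delta(\rho + u) = \partial\{s,t\}$. Suppose that some $x \in \rho$ is adjacent to $v$. Then $x$ is a vertex of $K$, and we may assume that $\{x,s\}$ is a split pair. Since $\{u,x,s\} \in \Delta$, it is a $v$-pair, contrary to the hypothesis. Thus $\rho + u$ is contained in the face $\sigma_v$, which contains neither $s$ nor $t$. It follows that $\sigma_v = \rho + u$, which proves the claim.

\smallskip
By Claim 2, at most one split pair meets no $v$-pair. There are at least four split pairs, so a $v$-pair $\{s_0,t_0\}$ exists. Choose vertices $s_1 \ne s_0$ and $t_1 \ne t_0$ in the components of $s_0$ and $t_0$, respectively. By Claim 2, these are the vertices of $\lk_\Delta \sigma_v$. The choice is therefore unique, which forces $d = 3$. By symmetry a $u$-pair also exists, and by Claim 1 it is $\{s_1,t_1\}$.

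Since $d = 3$, Claim 1 now shows that $\sigma_u - v$ is a single vertex $x$ whose neighbors are $v, s_0, t_0$, and that $\sigma_v - u$ is a single vertex $x'$ whose neighbors are $u, s_1, t_1$. So $x$ and $x'$ are distinct and have no common neighbor. They are not adjacent, because $x' \in \sigma_v$ is none of $v, s_0, t_0$. This contradicts (D).
\end{proof}

\begin{lemma} \label{lem.simply}
An admissible complex of rank at least $3$ is simply connected.
\end{lemma}

\begin{proof}
A cycle of length $3$ bounds a face or, by Proposition \ref{prop.dominated}, lies in the star of a vertex. Consider a cycle $a, s, b, t$ of length $4$. If $a$ and $b$ are adjacent, it splits into two cycles of length $3$. If not, it lies in the union of the stars of $a$ and $b$, which is simply connected by Lemma \ref{lem.connected}. Thus all closed walks of length at most $4$ are null-homotopic.

Fix a vertex $v$. By (D), each vertex is joined to $v$ by a path of length at most $2$, and by the above any two such paths are homotopic. The fundamental group is generated by the loops formed from an edge $\{a,b\}$ and such paths to $a$ and $b$. Only the case $a, b \in \sigma_v$ remains. It suffices to find vertices $p$ of $K_{va}$ and $q$ of $K_{vb}$ that are equal or adjacent, for then the loop $v, p, a, b, q, v$ splits into two closed walks of length at most $4$.

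Suppose that $K_{va}$ and $K_{vb}$ have no common vertex. Let $\rho$ and $\rho'$ be facets of $K_{va}$ and $K_{vb}$, respectively. Then $\rho + v$ is a facet of $\Delta$ contained in $\sigma_b$, so $\sigma_b = \rho + v$. Likewise, $\sigma_a = \rho' + v$. No neighbor of $v$ is adjacent to both $a$ and $b$, so the vertex set of $\lk_\Delta \{v\}$ is the disjoint union of $\rho$ and $\rho'$. This link is connected, and hence it has an edge from $\rho$ to $\rho'$.
\end{proof}

We can now prove the first main result.

\begin{theorem} \label{thm.S3}
Let $I$ be a square-free monomial ideal. If $R/I^2$ satisfies $(S_2)$, then it satisfies $(S_3)$.
\end{theorem}

\begin{proof}
Write $I = I_\Delta$. We have $I^2 = I^{(2)}$, and the conditions of Lemma \ref{lem.serre} hold for $r = 2$. It remains to show that $\rH_1(\Gamma) = 0$ and $\rH_1(\Gamma_N) = 0$ for every link $\Gamma$ of rank at least $3$ and every shell $N$ of $\Gamma$. The first group vanishes by Lemma \ref{lem.simply}. By (\ref{eq.shift}), the second is $H_{2-|N|}(K_N, \lk_\Gamma N)$, so we may assume that $|N| \le 3$.

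Let $|N| = 3$. If $N \in \Gamma$, the group vanishes because $\emptyset \in \lk_\Gamma N$. If $N \notin \Gamma$, it vanishes because $K_N$ has a vertex, by Proposition \ref{prop.dominated}.

Let $|N| = 2$. If $N \notin \Gamma$, the group is $\rH_0(K_N)$, which vanishes by Lemma \ref{lem.connected}. If $N \in \Gamma$, we must connect each vertex $w$ of $K_N$ that lies outside $\lk_\Gamma N$ to a vertex of $\lk_\Gamma N$. For such a vertex, $N + w$ is a minimal nonface. By Proposition \ref{prop.dominated}, $K_{N+w}$ has a vertex $x$. Then $x$ is a vertex of $\lk_\Gamma N$ and $\{x,w\}$ is an edge of $K_N$, as required.
\end{proof}

\begin{example}
Theorem \ref{thm.S3} fails for the symbolic square. Let $\Delta$ be the six-vertex triangulation of the real projective plane. Any two of its vertices are adjacent and every vertex link is a pentagon, so $R/I_\Delta^{(2)}$ satisfies $(S_2)$. Let $N$ be a minimal nonface, so that $|N| = 3$. No vertex link contains a cycle of length $3$, and hence $K_N = \{\emptyset\}$. By (\ref{eq.shift}), $\rH_1(\Delta_N) \ne 0$, and $(S_3)$ fails over every field.
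\end{example}

\section{Bier Spheres and Higher Serre Conditions} \label{sec.bier}

In this section we show that Theorem \ref{thm.S3} has no analogue for larger $r$.

Let $\HH$ be a simple hypergraph on a finite set $E$, that is, a nonempty family of nonempty, pairwise incomparable subsets of $E$, called {\it edges}. A subset of $E$ is {\it dependent} if it contains an edge, and {\it independent} otherwise. It is a {\it cover} if it meets every edge. The minimal covers form the {\it blocker} $\HH^\vee$, and $\HH^{\vee\vee} = \HH$.

Suppose that $X, Y \subseteq E$ are disjoint, $X$ is independent, and $Y$ is not a cover. The {\it minor} $\HH / X \setminus Y$ is the simple hypergraph on $E \setminus (X \cup Y)$ whose edges are the minimal sets of the form $A \setminus X$, where $A \in \HH$ and $A \cap Y = \emptyset$. Its blocker is $\HH^\vee / Y \setminus X$.

\begin{definition}
For $X, Y \subseteq E$, write $x_X = \{x_e \mid e \in X\}$ and $y_Y = \{y_e \mid e \in Y\}$. The {\it Bier sphere} $\Bier(\HH)$ is the complex whose faces are the sets $x_X \cup y_Y$ such that $X \cap Y = \emptyset$, $X$ is independent, and $Y$ is not a cover. Its Stanley--Reisner ideal in $k[x_e, y_e \mid e \in E]$ is
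$$J(\HH) = (x_e y_e \mid e \in E) + (x^A \mid A \in \HH) + (y^B \mid B \in \HH^\vee).$$
\end{definition}

By a theorem of Bier (see \cite{dL} or \cite[Section 5.6]{Ma}), $\Bier(\HH)$ is a triangulated sphere of dimension $|E| - 2$. Hence $J(\HH)$ defines a Gorenstein ring of dimension $|E| - 1$ over every field. It is immediate from the definition that the link of $x_X \cup y_Y$ is $\Bier(\HH / X \setminus Y)$, up to elements of the ground set that are not vertices. Interchanging $x$ and $y$ interchanges $\HH$ and $\HH^\vee$.

We first rule out embedded primes.

\begin{lemma} \label{lem.bierT}
Suppose that every minor of $\HH$, and every minor of $\HH^\vee$, has either two disjoint edges or an element common to all its edges. Then $J(\HH)^2 = J(\HH)^{(2)}$.
\end{lemma}

\begin{proof}
The hypothesis passes to minors, so it suffices to check the condition of Lemma \ref{lem.disjoint} for $\Gamma = \Bier(\HH)$. Let $W = x_P \cup y_Q$ be a nonface that does not contain two disjoint nonfaces. We must find an element whose removal from $W$ leaves a face.

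The sets $x_P$ and $y_Q$ are not both nonfaces, so by symmetry we may assume that $Q$ is not a cover. Also, $|P \cap Q| \le 1$. If $P \cap Q = \{e\}$, then every nonface in $W$ meets $\{x_e, y_e\}$. Thus every edge contained in $P$ contains $e$, and $W - x_e$ is a face. If $P \cap Q = \emptyset$, then $P$ is dependent and the edges contained in $P$ intersect pairwise. They form a minor of $\HH$, so they have a common element $e$. Again $W - x_e$ is a face.
\end{proof}

The local cohomology of the symbolic square is governed by the following posets.

\begin{definition}
For $e \in E$, the {\it pivotal poset} $\PP_e(\HH)$ consists of the independent sets $Z \subseteq E - e$ such that $Z + e$ is dependent, ordered by inclusion.
\end{definition}

As usual, topological terms applied to a poset refer to its order complex. For $e \notin X \cup Y$, taking the union with $X$ gives an isomorphism
\begin{equation} \label{eq.minorposet}
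\PP_e(\HH / X \setminus Y) \cong \{Z \in \PP_e(\HH) \mid X \subseteq Z \subseteq E \setminus Y\}.
\end{equation}

\begin{proposition} \label{prop.pivotal}
Let $\Gamma = \Bier(\HH)$, let $\delta = |E| - 1$ be its rank, let $N$ be a shell of $\Gamma$, and let $j \le \delta - 2$. If $N = \{x_e, y_e\}$ for some $e \in E$, then
$$\rH_j(\Gamma_N) \cong \rH^{\delta - 2 - j}(\PP_e(\HH)).$$
For all other shells, $\rH_j(\Gamma_N) = 0$.
\end{proposition}

\begin{proof}
Let $N = \{x_e, y_e\}$. A face $x_X \cup y_Y$ lies outside $\Gamma_N$ exactly when $e \notin X \cup Y$, the set $X + e$ is dependent, and $Z = E \setminus (Y + e)$ is independent. These faces therefore correspond to the intervals $[X,Z]$ of $\PP_e(\HH)$, with inclusions reversed. The space $|\Gamma| \setminus |\Gamma_N|$ deformation retracts onto the order complex of the poset of faces outside $\Gamma_N$. The poset of intervals of a finite poset is homeomorphic to the poset itself \cite{Wa}. The formula now follows from Alexander duality in the $(\delta-1)$-sphere $\Gamma$.

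Let $N$ be any other shell. By (\ref{eq.shift}), we may assume that there is some $F \in K_N \setminus \lk_\Gamma N$. Any minimal nonface in $F \cup N$ contains $N$. So, after interchanging $x$ and $y$ if necessary, $N = x_P$ for some $P \subseteq E$ with $|P| \ge 2$. Then $K_N \setminus \lk_\Gamma N$ consists of the sets $x_X \cup y_Y$ such that
\begin{enumerate}
\item[(a)] $X \subseteq E \setminus P$, the set $X \cup P$ is dependent, and $X \cup (P - a)$ is independent for all $a \in P$;
\item[(b)] $Y$ is an arbitrary subset of $E \setminus (X \cup P)$.
\end{enumerate}
Indeed, such a set $Y$ is never a cover, because it avoids the dependent set $X \cup P$.

Filter the relative chain complex by $|X|$. The associated graded complex is a direct sum, over the sets $X$ in (a), of shifted augmented chain complexes of the full simplices on $E \setminus (X \cup P)$. Each summand is exact unless $X = E \setminus P$, and that summand is concentrated in degree $|E| - |P| - 1$. By (\ref{eq.shift}), $\rH_j(\Gamma_N)$ can be nonzero only for $j = |E| - 2 = \delta - 1$.
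\end{proof}

We now specify the hypergraphs. For $s \ge 1$, let $T = \{t_1, \dots, t_s\}$ and $E = \{p_1, p_2, q_1, q_2\} \cup T$. Let $\HH_s$ have the edges
$$\{p_1, q_1\}, \qquad \{p_2, q_2\}, \qquad \{p_1, p_2, t\} \ \ (t \in T), \qquad \{q_1, q_2\} \cup T.$$
A cover must meet the first two edges. So it contains $\{p_1,q_2\}$ or $\{p_2,q_1\}$, or else it meets $\{p_1,p_2,q_1,q_2\}$ in exactly $\{p_1,p_2\}$ or $\{q_1,q_2\}$. It follows that the edges of $\HH_s^\vee$ are
$$\{p_1, q_2\}, \qquad \{p_2, q_1\}, \qquad \{p_1, p_2, t\} \ \ (t \in T), \qquad \{q_1, q_2\} \cup T.$$
Thus interchanging $q_1$ and $q_2$ is an isomorphism from $\HH_s$ to $\HH_s^\vee$.

\begin{lemma} \label{lem.Hs}
Let $\HH' = \HH_s / X \setminus Y$ be a minor of $\HH_s$.
\begin{enumerate}
\item $\HH'$ has two disjoint edges or an element common to all its edges.
\item Let $e \in E \setminus (X \cup Y)$. If $X = Y = \emptyset$ and $e \in T$, then $\PP_e(\HH')$ consists of two incomparable elements. In all other cases it is empty or contractible.
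\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say that an edge $A$ of $\HH_s$ {\it survives} if $A \cap Y = \emptyset$. Suppose that the sets $A \setminus X$, for surviving $A$, intersect pairwise. We show that they have a common element. This is clear if at most two edges survive, so assume that at least three do.

The disjoint edges $\{p_1,q_1\}$ and $\{p_2,q_2\}$ do not both survive. If $Y$ contained $p_1$ or $p_2$, then at most two edges would survive. By symmetry, we may therefore assume that $q_2 \in Y$. Then every surviving edge contains $p_1$, so we are done unless $p_1 \in X$. In that case $\{p_1,q_1\}$ does not survive, since it meets the other remaining edges only in $p_1$. So all surviving edges have the form $\{p_1,p_2,t\}$. Two of them meet outside $X$, so $p_2 \notin X$, and $p_2$ is a common element.

(2) Let $\QQ$ be the poset on the right side of (\ref{eq.minorposet}). Suppose first that $e \in T$. A member of $\PP_e(\HH_s)$ contains $\{p_1,p_2\}$ or $\{q_1,q_2\} \cup (T - e)$. Both sets are maximal independent subsets of $E - e$, so they are the only members. They are complementary in $E - e$. Hence $\QQ$ has at most one element unless $X = Y = \emptyset$.

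Now let $e \notin T$. By symmetry we may take $e = p_1$ or $e = q_1$. Assume that $\QQ$ is nonempty, and let $U$ be the union of its minimal elements. It suffices to show that $U$ is independent. For then $U \in \QQ$, the map $Z \mapsto Z \cap U$ is an order-preserving map of $\QQ$ to itself, and the inclusions $Z \supseteq Z \cap U \subseteq U$ show that $\QQ$ is contractible.

Each minimal element of $\QQ$ has the form $X \cup (A - e)$ for an edge $A$ containing $e$. There is nothing to prove if there is only one minimal element, so assume that there are at least two.

If $e = p_1$, the minimal elements are among $X \cup \{q_1\}$ and the sets $X \cup \{p_2, t\}$. One of the latter occurs and is thus independent, so $q_2 \notin X$. Hence $U$ avoids the cover $\{p_1, q_2\}$, and $U$ is independent.

If $e = q_1$, the minimal elements are $X \cup \{p_1\}$ and $X \cup \{q_2\} \cup T$. The latter is independent, so $p_2 \notin X$. Hence $U$ avoids the cover $\{p_2, q_1\}$, and again $U$ is independent.
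\end{proof}

Our second main result follows from these lemmas.

\begin{theorem} \label{thm.examples}
Let $d \ge 4$, and let $I = J(\HH_{d-3})$, an ideal in a polynomial ring $R$ in $2d + 2$ variables over an arbitrary field $k$. Then $R/I$ is Gorenstein of dimension $d$, $I^2 = I^{(2)}$, and
$$H^i_\m(R/I^2) = 0 \ \text{ for } i \le d-2, \qquad H^{d-1}_\m(R/I^2) \cong k(-2)^{d-3}.$$
In particular, $R/I^2$ is Buchsbaum and satisfies $(S_{d-1})$, but it is not Cohen--Macaulay.
\end{theorem}

\begin{proof}
Here $|E| = d + 1$, so $\Delta = \Bier(\HH_{d-3})$ is a sphere of rank $d$ and $R/I$ is Gorenstein. Since $\HH_{d-3}$ is isomorphic to its blocker, Lemmas \ref{lem.bierT} and \ref{lem.Hs}(1) give $I^2 = I^{(2)}$.

Let $i < d$ and suppose that $H^i_\m(R/I^2)_\alpha \ne 0$. Define $G$, $\Gamma$ and $N$ as in Lemma \ref{lem.degrees}. Then $\Gamma = \Bier(\HH')$ for a minor $\HH'$, and $\Gamma$ is a sphere of rank $\delta = d - |G|$. The homological degree in (\ref{eq.takayama}) is $j = i - |G| - 1 \le \delta - 2$, so $\rH_j(\Gamma) = 0$. Thus $N$ is a shell. By Proposition \ref{prop.pivotal}, $N = \{x_e, y_e\}$ for some $e$, and
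$$\dim_k H^i_\m(R/I^2)_\alpha = \dim_k \rH^{d-1-i}(\PP_e(\HH')).$$
Since $d - 1 - i \ge 0$, Lemma \ref{lem.Hs}(2) shows that $G = \emptyset$, $e \in T$ and $i = d-1$. Conversely, for each $e \in T$ the set $\{x_e,y_e\}$ is a shell of $\Delta$, and it contributes one copy of $k$ in the multidegree of $x_e y_e$. This proves the formulas for the local cohomology.

These modules have finite length, so $R/I^2$ is Cohen--Macaulay at all primes other than $\m$. Its depth at $\m$ is $d - 1$. Hence it satisfies $(S_{d-1})$ and is not Cohen--Macaulay. Finally, a ring is Buchsbaum if it has just one nonzero local cohomology module below its dimension and that module is annihilated by $\m$ \cite[Chapter I]{SV}.
\end{proof}

\begin{remark}
The first member of the family, with $d = 4$, is generated by nine quadrics and four cubics in ten variables. We claim no novelty for this case, since a counterexample of dimension $4$ is already given in \cite{HRT}.
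\end{remark}

\begin{corollary} \label{cor.classification}
Let $k$ be a field and let $2 \le r < d$. There is a square-free monomial ideal $I$ in a polynomial ring $R$ over $k$ such that $R/I^2$ has dimension $d$ and satisfies $(S_r)$ but not $(S_{r+1})$ if and only if $r \ge 3$. In that case $R/I$ can be taken to be Gorenstein.
\end{corollary}

\begin{proof}
Theorem \ref{thm.S3} excludes $r = 2$. For $r \ge 3$, take the ideal of Theorem \ref{thm.examples} in dimension $r + 1$ and adjoin $d - r - 1$ new variables to the ring. This affects neither Serre's conditions nor the Gorenstein property.
\end{proof}

\begin{remark} \label{rmk.gorenstein}
In all our examples $\Delta$ is a sphere, and the failure of the Cohen--Macaulay property is caused by the complexes $\Delta_N$. We do not know whether $(S_2)$ for $R/I^2$ always forces $R/I$ to be Gorenstein (cf. \cite{HRT, RTY}). Section \ref{sec.S3} does restrict a possible counterexample. Once its cone apices are removed, an admissible complex has every ridge in exactly two facets, by Lemma \ref{lem.basic}. Its links of rank at least $3$ are simply connected, by Lemma \ref{lem.simply}. It follows that its links of rank at most $4$ are homology spheres. So if a counterexample exists, then some link of it is a simply connected closed $k$-homology manifold of dimension at least $4$ that is not a $k$-homology sphere.
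\end{remark}

\begin{thebibliography}{99}

\bibitem{HRT} D.T. Hoang, G. Rinaldo and N. Terai, Cohen--Macaulay and $(S_2)$ properties of the second power of squarefree monomial ideals. Mathematics {\bf 7} (2019), article 684.

\bibitem{HT} D.T. Hoang and T.N. Trung, A characterization of triangle-free Gorenstein graphs and Cohen--Macaulayness of second powers of edge ideals. J. Algebraic Combin. {\bf 43} (2016), 325--338.

\bibitem{dL} M. de Longueville, Bier spheres and barycentric subdivision. J. Combin. Theory Ser. A {\bf 105} (2004), 355--357.

\bibitem{Ma} J. Matou\v{s}ek, {\it Using the Borsuk--Ulam Theorem}. Springer, Berlin, 2003.

\bibitem{MT} N.C. Minh and N.V. Trung, Cohen--Macaulayness of monomial ideals and symbolic powers of Stanley--Reisner ideals. Adv. Math. {\bf 226} (2011), 1285--1306.

\bibitem{RTY} G. Rinaldo, N. Terai and K. Yoshida, On the second powers of Stanley--Reisner ideals. J. Commut. Algebra {\bf 3} (2011), 405--430.

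\bibitem{SV} J. St\"uckrad and W. Vogel, {\it Buchsbaum Rings and Applications}. Springer, Berlin, 1986.

\bibitem{Ta} Y. Takayama, Combinatorial characterizations of generalized Cohen--Macaulay monomial ideals. Bull. Math. Soc. Sci. Math. Roumanie (N.S.) {\bf 48} (2005), 327--344.

\bibitem{TT} N. Terai and N.V. Trung, Cohen--Macaulayness of large powers of Stanley--Reisner ideals. Adv. Math. {\bf 229} (2012), 711--730.

\bibitem{Wa} J.W. Walker, Canonical homeomorphisms of posets. European J. Combin. {\bf 9} (1988), 97--107.

\end{thebibliography}

\end{document}
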